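\documentclass[envcountsame]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\NL}{\mathbf{N}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\LS}{\mathcal{L_S}}
\newcommand{\LM}{\mathcal{L_M}}

\begin{document}

\title{Non-definability of languages by generalized first-order formulas beyond addition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $\LS$ be the logic on words whose quantifiers multiply in the finite monoids
of a set $\cS$, and let $\NL$ be the class of languages with a neutral letter.
Krebs and Sreejith proved the Crane Beach equality
$$\LS[<,\cR]\cap\NL=\LS[<]\cap\NL$$
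for $\cR=\{+\}$. We prove it for every $\cS$ and every set $\cR$ of numerical
predicates that satisfies a polynomial counting bound on one infinite set of
positions. For solvable monoids it suffices that the logic lacks the independence
property. This extends the Baldwin--Benedikt theorem on words from first-order
logic to modular quantifiers. Our theorem also covers sentences that are correct
only after padding with neutral letters, and in that form we show that solvability
is necessary.

As applications we obtain the equality, for every $\cS$, for all finite-degree
predicates, and for addition together with all finite-degree predicates on the
powers of two.
\end{abstract}

\section{Introduction}

A letter is neutral for a language if its occurrences have no effect on
membership. With such a letter the rest of a word can be shifted to any positions
we like, so one expects numerical predicates other than the order to be useless.
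This is the Crane Beach conjecture. For the logic $\LS$ with quantifiers over the
monoids in $\cS$, and a set $\cR$ of numerical predicates, it reads
\begin{equation}\label{eq_cb}
\LS[<,\cR]\cap\NL=\LS[<]\cap\NL .
\end{equation}
The right side has an algebraic description, so each instance of (\ref{eq_cb})
yields lower bounds. Barrington, Immerman, Lautemann, Schweikardt and Th\'erien
\cite{BILST} showed that (\ref{eq_cb}) fails for $\FO[<,+,*]$.

For first-order logic there are broad positive results. By a theorem of Baldwin
and Benedikt \cite{BB}, (\ref{eq_cb}) holds whenever $(\Nat,<,\cR)$ lacks the
independence property; see \cite{BILST}. Cadilhac and Paperman \cite{CP} proved it
for the finite-degree predicates, which do have that property. Schweikardt
\cite{Sch} treated addition together with all subsets of a certain sparse set.

For other quantifiers the known results concern particular predicates or
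particular monoids. Roy and Straubing \cite{RS} settled $\FO+\MOD[<,+]$. Krebs and
Sreejith \cite{KS} settled $\LS[<,+]$ for every $\cS$, and their theorem is our
starting point. For $\FO+\MOD$, addition may be extended by a Sem\"enov function
\cite{BST}. Monadic predicates give only regular neutral letter languages, even in
monadic second-order logic \cite{FP}. Counting modulo a single prime, with no other
quantifier, tolerates arbitrary predicates \cite{LTT}.

We give a criterion that applies to all monoids. Fix a formula, allow non-neutral
letters only on a set $A$ of positions, and count the Boolean functions obtained as
the free variables vary. Our main result (Theorem~\ref{thm_main}) is that
(\ref{eq_cb}) holds if this number is polynomial in $|A|$ for all $A$ inside one
infinite set. If the monoids are solvable, only formulas without letter predicates
have to be examined: it is enough that none of them has the independence property.

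The criterion passes from a logic to its sublogics. It can therefore be checked
once, with every quantifier at hand, and the theorem then produces a formula with
only the original quantifiers. In this way we strengthen both the theorem of
\cite{KS} and the theorem of \cite{CP} (Theorem~\ref{thm_examples}).

One would like the absence of the independence property to suffice for all monoids.
Our theorem is proved for sentences that need only be correct after enough neutral
letters have been appended. For that statement we determine the exact range: the
condition suffices for $\cS$ if and only if all monoids in $\cS$ are solvable
(Theorem~\ref{thm_sharp}). Our counterexample relies on the padding, and we do not
know whether there is one without it.

The proof of the main theorem has three steps.
\begin{enumerate}
\item By Ramsey's theorem we find positions on which a formula notices the shift of
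a letter at only boundedly many places, its \emph{cuts}.
\item By induction on the formula we show that between its cuts it sees only the
image of the word in a fixed finite monoid.
\item A sentence defining a neutral letter language has no cuts, so this monoid
recognizes the language.
\end{enumerate}
The first step is a finite form of the shrinking of indiscernibles from model
theory, and our treatment of the existential quantifier adapts the maximal witness
argument of \cite{BB}. The main new tool is Lemma~\ref{lem_chain}. It says that a
group product of any length has bounded complexity if its factors do and its partial
products have few cuts.

Section~\ref{sec_results} states the results. Sections~\ref{sec_main}
and~\ref{sec_chain} prove the main theorem, Section~\ref{sec_examples} contains the
applications, and Section~\ref{sec_sharp} the counterexamples.

\section{Preliminaries}

We write $[N]=\{0,\dots,N-1\}$. An alphabet $\Sigma$ comes with a distinguished
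letter $\lambda$. An occurrence of any other letter is a \emph{token}, and
$\overline w$ is the word $w$ with all $\lambda$ erased. The letter $\lambda$ is
\emph{neutral} for $L$ if membership of $w$ depends only on $\overline w$. For
ordered sets $B\subseteq A$ we regard $\Sigma^B$ as a subset of $\Sigma^A$ by filling
in $\lambda$. The restriction of a function $F$ on $\Sigma^A$ to $\Sigma^B$ is $F|_B$.

A \emph{numerical predicate} assigns to each length $N$ a relation on $[N]$. It is
\emph{unvaried} if these are the restrictions of a single relation on $\Nat$. Let
$\Mon$ be the set of unary predicates. Let $\Fin$ be the set of unvaried predicates
of \emph{finite degree}, those in which every number occurs in finitely many tuples.

Let $\mathcal M$ be the set of finite monoids, $\mathcal G$ the set of finite groups,
and $U_1=(\{0,1\},\cdot)$. A monoid \emph{divides} another if it is a quotient of a
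submonoid of it. It is \emph{solvable} if all groups dividing it are. For
$\cS\subseteq\mathcal M$, formulas of $\LS[<,\cR]$ are built from the letter
predicates, $=$, $<$ and $\cR$ by Boolean operations and monoid quantifiers. Such a
quantifier takes a function $g(z,\vec y)$ with values in some $M\in\cS$, given by
one formula for each value, and asserts that $g(0,\vec y)\cdots g(N-1,\vec y)$ is a
given element. The quantifier over $U_1$ is $\exists$. A formula is
\emph{numerical} if it has no letter predicates. We use the following consequences
of Krohn--Rhodes theory.

\begin{lemma}[see \cite{Str}]\label{lem_kr}
\begin{enumerate}
\item A language is in $\LS[<]$ iff its syntactic monoid divides an iterated block
product of monoids in $\cS$. If $U_1$ or a simple group divides such a product, then
it divides a monoid in $\cS$.
\item Let $\cS'$ consist of those monoids among $U_1$ and the simple groups that
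divide a monoid in $\cS$. Then $\LS[<,\cR]$ and $\mathcal L_{\cS'}[<,\cR]$ have the
same formulas up to equivalence.
\end{enumerate}
\end{lemma}

A sentence $\phi$ \emph{eventually defines} $L$ if for each $w$ and all sufficiently
large $t$ we have $w\lambda^t\models\phi\Leftrightarrow w\in L$. This is a finite
counterpart of the words in $\Sigma^*\lambda^\omega$ used in \cite{KS}. We say that
$\LS[<,\cR]$ has the \emph{padded Crane Beach property} if every language with
neutral letter $\lambda$ that it eventually defines is in $\LS[<]$. This property
implies (\ref{eq_cb}).

For a formula $\phi(\vec y)$, a length $N$ and a tuple $\vec b$ in $[N]$, let
$\phi_{\vec b}:\Sigma^{[N]}\to\{0,1\}$ be the truth value of $\phi(\vec b)$.

\begin{definition}
Let $I\subseteq\Nat$ be infinite.
\begin{enumerate}
\item A logic is \emph{polynomial on $I$} if for every formula $\phi(\vec y)$ there
is a $c$ such that, for all $N$ and $A\subseteq I\cap[N]$, there are at most
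$(|A|+2)^c$ distinct functions $\phi_{\vec b}|_A$.
\item It is \emph{dependent on $I$} if for every numerical formula
$\delta(\vec x,\vec y)$ the family of sets
$\{\vec a\in(I\cap[N])^{|\vec x|}\mid\delta(\vec a,\vec b)\}$ has VC-dimension bounded
independently of $N$.
\end{enumerate}
In both cases $\vec b$ ranges over all tuples in $[N]$. A logic is \emph{dependent},
or lacks the independence property, if it is dependent on $\Nat$.
\end{definition}

A word with at most $d$ tokens can be substituted into a formula using $d$ variables.
So, by the Sauer--Shelah lemma, dependence gives the bound $(|A|+2)^c$ for the
restrictions to words with at most $d$ tokens, with $c$ depending on $d$.
Polynomiality asks for a single $c$ for all $d$.

\section{Results}\label{sec_results}

\begin{theorem}[Main Theorem]\label{thm_main}
Let $\cS\subseteq\mathcal M$, let $\cR$ be any set of numerical predicates, and let
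$I\subseteq\Nat$ be infinite. Assume that
\begin{itemize}
\item[(P)] $\LS[<,\cR]$ is polynomial on $I$, or
\item[(D)] all monoids in $\cS$ are solvable and $\LS[<,\cR]$ is dependent on $I$.
\end{itemize}
Then $\LS[<,\cR]$ has the padded Crane Beach property. In particular
$$\LS[<,\cR]\cap\NL=\LS[<]\cap\NL.$$
\end{theorem}

Case (D) with $\cS=\{U_1\}$ contains the result of \cite{BB,BILST}. The restriction
to solvable monoids cannot be relaxed.

\begin{theorem}\label{thm_sharp}
If $\cS$ contains a non-solvable monoid, then there is a finite set $\cR$ of binary
numerical predicates such that $\LM[<,\cR]$ is dependent and $\LS[<,\cR]$ eventually
defines a non-regular language with neutral letter $\lambda$.
\end{theorem}

Nor is it enough in (D) to examine the first-order formulas.

\begin{proposition}\label{prop_fo}
For every prime $p$ there is a numerical predicate $R$ such that $\FO[<,R]$ is
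dependent and $\FO+\MOD_p[<,R]$ eventually defines a non-regular language with
neutral letter $\lambda$.
\end{proposition}

\subsection{Non-definability results}

For a set $\cR$ of unvaried predicates, let $2^{\cR}$ consist of the set of powers of
two and the relations $\{(2^{e_1},\dots,2^{e_k})\mid\vec e\in R\}$ for $R\in\cR$. Put
$$\cR_0=\Fin,\qquad \cR_{t+1}=\{+\}\cup 2^{\cR_t}.$$
Thus $\cR_1$ consists of addition and all finite-degree relations on the powers of
two, while $\cR_2$ contains addition and the multiplication of powers of two.

\begin{theorem}\label{thm_examples}
Let $\cR$ be $\Fin\cup\Mon$ or one of the sets $\cR_t$. Then (\ref{eq_cb}) holds for
every $\cS\subseteq\mathcal M$.
\end{theorem}

The main theorem of \cite{KS} follows from $+\in\cR_1$. That of \cite{CP} is the case
$\cS=\{U_1\}$, $\cR=\cR_0$.

\begin{corollary}\label{cor}
Let $\cR$ be as in Theorem~\ref{thm_examples}.
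\begin{enumerate}
\item Every neutral letter language in $\LM[<,\cR]$ is regular. In particular this
logic cannot compare the numbers of occurrences of two letters.
\item If a simple group divides no monoid in $\cS$, then its word problem is not in
$\LS[<,\cR]$. For example, $\FO+\MOD_6[<,\cR]$ cannot count modulo $5$.
\item The language $1^*\subseteq\{0,1\}^*$ is not in $\mathcal{L_G}[<,\cR]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm_examples} and Lemma~\ref{lem_kr}. The identity is neutral for a
word problem, and $1^*$ has neutral letter $1$ and syntactic monoid $U_1$.
\qed\end{proof}

Let $\mathrm{MSB}_0$ be the graph of the map that clears the leading bit of a number.
It is first-order definable from $\cR_1$. Cadilhac and Paperman observe that
$\FO+\MOD[<,\mathrm{MSB}_0,\Fin]$ is as strong as $\FO+\MOD$ with arbitrary predicates,
that is, as non-uniform ACC$^0$. Corollary~\ref{cor} applies to each of the two halves
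of this signature.

\section{Proof of the Main Theorem}\label{sec_main}

If $\cS$ has no nontrivial monoid, sentences cannot read letters and the theorem is
immediate. By Lemma~\ref{lem_kr} we may therefore assume that $\cS$ is nonempty and that
each of its members is $U_1$ or a simple group. Under (D) these groups are cyclic.

A morphism $h$ from $\Sigma^*$ onto a finite monoid is \emph{admissible} if
$h(\lambda)=1$ and all its fibres are in $\LS[<]$. We write $|h|$ for the size of the
monoid, and say that $h'$ \emph{refines} $h$ if $h'(w)$ determines $h(w)$. By
Lemma~\ref{lem_kr}, finitely many languages in $\LS[<]$ with neutral letter $\lambda$
are recognized by one admissible morphism, the product of their syntactic morphisms.
In particular, for every $\ell$, some admissible morphism separates all
$\lambda$-free words of length at most $\ell$. To see this, test for scattered subwords,
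or count them modulo the order of a nontrivial group element.

\subsection{Cuts and simple functions}

Let $A$ be a finite ordered set. A \emph{gap} is a pair of consecutive points. An
interval contains a gap if it contains both points. A set $C$ of gaps divides $A$ into
intervals, the \emph{$C$-pieces}. A \emph{move} across a gap exchanges a token at one
of its points with a $\lambda$ at the other.

Let $F$ be a function on $\Sigma^A$. A gap is a \emph{cut} of $F$ if some move across it
changes the value of $F$. It is a \emph{$d$-cut} if this happens for a word with at most
$d$ tokens. The set of cuts is $\cut(F)$. We call $F$ \emph{$(h,C)$-simple} if $F(w)$
depends only on the $h$-images of the $C$-pieces of $w$, and \emph{$(h,k)$-simple} if
this holds for some $C$ with $|C|\le k$. We use the following observations freely.
\begin{itemize}
\item Inside an interval containing no cut, tokens can be repositioned in any
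order-preserving way. An $(h,C)$-simple function has all its cuts in $C$.
\item Restriction to a subset preserves $(h,k)$-simplicity. It does not increase the
number of cuts or $d$-cuts, since a move in the subset is a sequence of moves in $A$.
\item A word with at least $|h|$ tokens has two prefixes with the same image and
different numbers of tokens. So any word can be \emph{shortened} to fewer than $|h|$
tokens, keeping its image, by overwriting tokens with $\lambda$.
\item If $C\subseteq D$, then $(h,D)$-simplicity can be checked on one $C$-piece at a
time, with the word outside that piece fixed arbitrarily.
\end{itemize}

\begin{lemma}\label{lem_tight}
For every admissible $h$ and every $k$ there is an admissible $h'$ refining $h$ such
that every $(h,k)$-simple function $F$ is $(h',\cut(F))$-simple.
\end{lemma}
\begin{proof}
Put $\ell=(k+1)^2|h|$. Let $h'$ refine $h$ and separate the $\lambda$-free words of
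length at most $\ell$. Working on one $\cut(F)$-piece at a time, we may assume that $F$
has no cuts, so that $F(w)$ depends only on $\overline w$. If $|A|\le\ell$ we are done.
Otherwise let $F$ be $(h,C)$-simple with $|C|\le k$. Some $C$-piece $J$ has at least
$(k+1)|h|$ points. Shorten $w$ in every $C$-piece and then move all tokens into $J$.
This changes neither $F(w)$ nor $h(w)$, and on $\Sigma^J$ the second determines the
first.
\qed\end{proof}

\begin{lemma}\label{lem_small}
Let $P$ be a sum of any number of $(h,k)$-simple functions with values in an abelian
group. Then every cut of $P$ is a $(k+2)|h|$-cut.
\end{lemma}
\begin{proof}
Let $w,w'$ differ by a move across the cut, with $P(w)\ne P(w')$ and with as few tokens
as possible. Suppose they have more than $(k+2)|h|$ tokens. Then there are $k+1$ disjoint
intervals, avoiding both points of the cut, with $|h|$ tokens each. For a set $T$ of
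these intervals, obtain $w_T,w'_T$ by applying a fixed shortening in each interval of
$T$. For every summand of $P$, one of the intervals lies inside one of its pieces, and
shortening there does not affect that summand. Hence
$$\sum_T(-1)^{|T|}\big(P(w_T)-P(w'_T)\big)=0 .$$
By minimality all terms with $T\neq\emptyset$ vanish. So $P(w)=P(w')$, a contradiction.
\qed\end{proof}

In the next lemma it is important that the bound $2c$ does not depend on $d$.

\begin{lemma}\label{lem_ramsey}
Fix $\Sigma$, a finite set $Y$ and numbers $c,d,n$, and let $A$ be sufficiently large.
Let $\cF$ be a family of $Y$-valued functions on the words of $\Sigma^A$ with at most $d$
tokens. Suppose $\cF$ has at most $(|B|+2)^c$ restrictions to each $B\subseteq A$. Then
there is a $B\subseteq A$ of size $n$ on which all these restrictions have at most $2c$
$d$-cuts.
\end{lemma}
\begin{proof}
In this proof cut means $d$-cut. Let $m$ be large in terms of $c,d,n$. By Ramsey's
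theorem we can pass to a subset, which we identify with $[m]$, such that the family
$\cF|_B$, transported to $[|B|]$, depends only on $|B|$. Call this family $\cF_{|B|}$.

We first bound the number of cuts of an $F\in\cF_m$ by a constant $K(c,d)$. For each cut
$g$ fix a witnessing move, and let $S_g$ be the set of positions of its other tokens. The
set $S_g\cup g$ meets at most $2d$ other gaps. So we can select a fraction at least
$1/(4d+1)$ of the cuts, say $t$ of them, such that $S_g\cup g$ misses $g'$ for any two
selected cuts $g\ne g'$. Form a set from the selected $S_g$ and one point of each selected
$g$. The $2^t$ sets obtained have the same size $j\le td$, and the rank of each
constituent is the same in all of them. If two sets differ at $g$, the witness for $g$
distinguishes the corresponding restrictions of $F$ in $\cF_j$. Hence
$2^t\le(td+2)^c$, which gives the bound $K$.

Now suppose that some $f\in\cF_n$ has $2c+1$ cuts, and choose $c+1$ pairwise disjoint
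ones. Let $T$ be any set of $c+1$ multiples of $n$ in $[n,m-n)$. There is a set
$B\subseteq[m]$ of size $n$ in which the chosen gaps become $\{x,x+1\}$ for $x\in T$. Some
$F\in\cF_m$ restricts to $f$ on $B$, so all these gaps are cuts of $F$. There are
$\Omega(m^{c+1})$ sets $T$, and each $F$ serves at most $2^K$ of them. This contradicts
$|\cF_m|\le(m+2)^c$.
\qed\end{proof}

\subsection{Collapsing the quantifiers}

We say that a property is obtained \emph{by thinning} if, for every $n$, every
sufficiently large $A\subseteq I\cap[N]$ has a subset of size $n$ with that property. The
required size of $A$ must not depend on $N$. Finitely many properties that pass to subsets
can be obtained together. A formula $\phi(\vec y)$ \emph{collapses} if there are an
admissible $h$ and a $k$, independent of $n$ and $N$, such that by thinning all functions
$\phi_{\vec b}|_A$ become $(h,k)$-simple.

Group quantifiers are handled by the following lemma, proved in Section~\ref{sec_chain}.
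An \emph{$h$-chain of width $k$} consists of functions $P_0,\dots,P_T:\Sigma^A\to G$ and
sets $C_0,\dots,C_T$ of at most $k$ gaps each, such that $\cut(P_z)\subseteq C_z$ and every
$P_{z-1}^{-1}P_z$ is $(h,C_{z-1}\cup C_z)$-simple. Products and inverses are pointwise.

\begin{lemma}[Chain Lemma]\label{lem_chain}
Let $G\in\cS$ be a group. For every admissible $h$ and every $k$ there is an admissible
$h_k$ refining $h$ such that, in every $h$-chain of width $k$, the function $P_0^{-1}P_T$
is $(h_k,C_0\cup C_T)$-simple.
\end{lemma}

\begin{lemma}\label{lem_group}
Assume (P) or (D). A quantifier over a group $G\in\cS$, applied to collapsing formulas,
gives a collapsing formula.
\end{lemma}
\begin{proof}
Let $g(z,\vec y)$ be the function being multiplied. By thinning, all the functions
$F_z=g(z,\vec b)|_A$ are $(h,k)$-simple. Put $P_z=F_0\cdots F_{z-1}$ for $0\le z\le N$.
These partial products are definable in the logic, with one more free variable.

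By thinning, all $P_z$ have a bounded number of cuts. Under (P) this is
Lemma~\ref{lem_ramsey} with $d=n$. Under (D) the group is abelian, and we use
Lemma~\ref{lem_ramsey} with $d=(k+2)|h|$, followed by Lemma~\ref{lem_small}.

The cuts of $F_z$ lie in $\cut(P_z)\cup\cut(P_{z+1})$. So with $C_z=\cut(P_z)$ and $h'$
from Lemma~\ref{lem_tight} we have an $h'$-chain of bounded width. Apply
Lemma~\ref{lem_chain} to $P_0^{-1}P_N=P_N$.
\qed\end{proof}

\begin{lemma}\label{lem_exists}
Assume (P) or (D), and let $U_1\in\cS$. If $\phi(z,\vec y)$ collapses, then so does
$\exists z\,\phi$.
\end{lemma}
\begin{proof}
For a given $\vec b$, let $\cF=\{\phi_{z,\vec b}|_A\mid z<N\}$ and $P=\bigvee\cF$. By
thinning and Lemma~\ref{lem_tight}, every $F\in\cF$ has at most $k$ cuts and is
$(h,\cut(F))$-simple, and the same holds for its restrictions. Using $\exists$, we also
arrange that $h(u)=h(v)$ implies $\overline u=\overline v$ whenever $u$ has at most one
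token. Put $m=|h|$. All choices of subsets below are independent of $\vec b$.

\medskip\noindent{\bf Step 1: by thinning, $P$ has boundedly many cuts.}
Under (P) this is Lemma~\ref{lem_ramsey} with $d=n$. So assume (D).

For $B\subseteq A$ with $|B|\le d$, let $\Phi_d(B)$ be the family $\cF|_B$, transported to
$[|B|]$. It is determined by finitely many numerical formulas in $\vec b$ and the elements
of $B$. Regard $B$ as a word over two letters with at most $d$ tokens. By
Lemma~\ref{lem_ramsey}, thinning leaves $\Phi_d$ with at most $c(d)$ cuts, for a constant
$c(d)$. Put $K_{-1}=0$ and, for $0\le j\le k$,
\begin{align*}
d_j&=1+k\big((k+2)m+1\big)+(k+K_{j-1}+2)(k+1)m,\\
K_j&=3\big(K_{j-1}+c(d_j)\big)+2 .
\end{align*}
Thin $A$ for $d_0,\dots,d_k$. Keep it large enough to choose
$A=A_{-1}\supseteq A_0\supseteq\dots\supseteq A_k$, with $|A_k|$ as required, such that at
least $d_j+(k+1)(m+|A_j|)$ points of $A_{j-1}$ lie between any two points of $A_j$.

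Let $P^j$ be the disjunction of those $F\in\cF$ that have at least $k-j$ cuts on $A$. Thus
$P^{-1}=0$ and $P^k=P$. We show by induction that $P^j|_{A_j}$ has at most $K_j$ cuts.

Let $D=\cut(P^{j-1}|_{A_{j-1}})$. Consider a gap $\{x,x'\}$ of $A_j$, its points named in
either order, with neighbours $x^-<x,x'<x^+$ in $A_j$. Assume that $[x^-,x^+]$ contains no
gap of $D$ and no cut of $\Phi_{d_j}$. This covers all but at most $K_j$ gaps. Let $w'$
arise from $w\in\Sigma^{A_j}$ by moving a token from $x$ to $x'$, and let $F(w)=1$ for some
$F\in\cF$ with at least $k-j$ cuts. We must show that $P^j(w')=1$.

Divide the other tokens of $w$ into at most $k+K_{j-1}+2$ \emph{clusters} of consecutive
tokens, so that the interval spanned by a cluster contains no cut of $F$, no gap of $D$,
and not $x$. These spans are disjoint from $(x^-,x^+)$. A cluster is \emph{large} if it has
at least two tokens. In the span of each large cluster choose $k+1$ disjoint intervals,
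its \emph{slots}, each containing $m+|A_j|$ points of $A_{j-1}$. Let $B$ consist of
\begin{itemize}
\item $x$ and the positions of the clusters with one token,
\item $m$ points from each slot,
\item for each cut of $F$, all positions of tokens before and after a witnessing move
with at most $(k+2)m$ tokens. Such a move exists by Lemma~\ref{lem_small}.
\end{itemize}
Then $|B|\le d_j$. There is an increasing map $\rho:B\to A$ with $\rho(x)=x'$ that fixes
the points outside $(x^-,x^+)$ and keeps the others inside. We have
$\Phi_{d_j}(B)=\Phi_{d_j}(\rho B)$, so some $F'\in\cF$ behaves on $\rho B$ as $F$ does on
$B$.

Every large cluster has a slot containing no cut of $F'$. Obtain
$w''\in\Sigma^{A_{j-1}}$ from $w'$ by moving each large cluster into such a slot. If we
further shorten these clusters and put them on the points of $B$ in their slots, the value
of $F'$ is unchanged and we get a word on $\rho B$. The corresponding word on $B$ has the
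same $h$-image as $w$ on every span and agrees with $w$ elsewhere. Therefore
$F'(w'')=F(w)=1$.

Each cut $\{y,y'\}$ of $F$ is witnessed in $B$, and so yields a cut of $F'$ between
$\rho(y)$ and $\rho(y')$. These cuts are distinct and none lies in a span. If $F'$ has no
other cut, then $F'(w')=F'(w'')=1$ and hence $P^j(w')=1$. Otherwise $F'$ has at least
$k-j+1$ cuts, so $P^{j-1}(w'')=1$. Since no span contains a gap of $D$, we get
$P^{j-1}(w')=1$, and again $P^j(w')=1$.

\medskip\noindent{\bf Step 2: by thinning, $P$ is simple.}
Let $P$ have at most $K$ cuts on $A$. Choose $B\subseteq A$ of size $n$ with at least $n$
points of $A$ between any two of its points. Using $\exists$, choose an admissible $h'$
such that $h'(u)$ determines the set of tuples $(h(u_0),\dots,h(u_k))$ with
$u=u_0\cdots u_k$.

Let $w,w'\in\Sigma^B$ differ only on one $\cut(P)$-piece $J$ and have the same $h'$-image
there. Suppose $F(w)=1$ with $F\in\cF$. The cuts of $F$ divide $J$ into possibly empty
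intervals $J_0,\dots,J_k$, carrying factors $u_0,\dots,u_k$ of $w$. Write $w'$ on $J$ as
$u'_0\cdots u'_k$ with $h(u'_i)=h(u_i)$. The tokens of $u'_i$ fit into $J_i$. Indeed, either
$u_i$ has at most one token and $\overline{u'_i}=\overline{u_i}$, or $|J_i|\ge n$. Placing
them there gives a word $w''$ with $F(w'')=1$, and $P(w')=P(w'')=1$. Hence $P|_B$ is
$(h',K)$-simple.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm_main}]
Numerical atoms give constant functions. Letter predicates give $(h,2)$-simple functions
if $h$ separates the letters. Collapse is preserved by Boolean operations, so by
Lemmas~\ref{lem_group} and~\ref{lem_exists} every formula collapses.

Let $\phi$ eventually define a language $L$ with neutral letter $\lambda$. Let $(h,k)$
witness its collapse, and take $h'$ from Lemma~\ref{lem_tight}. Suppose $h'(u)=h'(v)$.
Choose a finite $A\subseteq I$ large enough for thinning to size $n>|u|,|v|$. Then choose
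$N$ so large that $\phi$ agrees with $L$ on all words of length $N$ with tokens in $A$. On
the thinned set, $\phi$ is $(h,k)$-simple and has no cuts, so it depends only on the
$h'$-image of the word. Thus $u\in L\Leftrightarrow v\in L$. So $L$ is a union of fibres of
$h'$ and lies in $\LS[<]$.
\qed\end{proof}

\section{Proof of Lemma~\ref{lem_chain}}\label{sec_chain}

We use induction on $k$. For $k=0$ take $h_0=h$. Let $k\ge1$ and write $f=h_{k-1}$.

The idea is that while a gap stays in $C_z$, the chain has smaller width on each side of
it. This bounds the effect of moving a token across that gap. We can then carry a whole
word to a place where the next factor of the chain is harmless.

If we fix the word outside an interval, and keep only the gaps inside it, a chain remains a
chain. We may therefore work in one $C_0$-piece. There $P_0$ has no cuts, so we can replace
each $P_z$ by $P_0^{-1}P_z$. From now on $P_0=1$ and $C_0=\emptyset$.

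\subsection{Moving one token}

Let $c\in C_z$, and let $b<z$ be the last index with $c\notin C_b$. Then $c$ lies in all of
$C_{b+1},\dots,C_z$. On each side of $c$ this part of the chain has width $k-1$, so
$P_{b+1}^{-1}P_z$ is $(f,C_{b+1}\cup C_z)$-simple. Hence
$$R_{z,c}=P_b^{-1}P_z$$
is $(f,C_b\cup C_{b+1}\cup C_z)$-simple. Let $D_z$ be the union of these sets of gaps over
all $c\in C_z$. Then $C_z\subseteq D_z$ and $|D_z|\le3k^2$.

If $v'$ arises from $v$ by a move across $c$, then $P_b(v)=P_b(v')$. Therefore
\begin{equation}\label{eq_move}
P_z(v')=P_z(v)\,R_{z,c}(v)^{-1}R_{z,c}(v') .
\end{equation}
The correction factor depends only on the $f$-images of the $D_z$-pieces of $v$ and $v'$.
Moves across gaps outside $C_z$ need no correction.

\subsection{Moving all tokens}

Let $M$ be the image of $f$. For $\theta:M\times\Sigma\times M\to G$ consider the product
\begin{equation}\label{eq_theta}
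\prod_{x\,:\,u(x)\ne\lambda}\theta\big(f(u_{<x}),\,u(x),\,f(u_{>x})\big).
\end{equation}
It depends only on $\overline u$. It is definable by one quantifier over $G$, applied to
relativizations of the formulas for $f$. Let $h^*$ be an admissible morphism that refines
$f$, separates the letters, and determines (\ref{eq_theta}) for every $\theta$. By taking
inverses, it also determines these products in decreasing order of $x$.

\begin{lemma}\label{lem_transport}
Fix $z$ and a $D_z$-piece $J$. For $w\in\Sigma^A$ with at most $|J|$ tokens, let
$w^J\in\Sigma^J$ be any word with $\overline{w^J}=\overline w$. Then $P_z(w)^{-1}P_z(w^J)$
depends only on the $h^*$-images of the $D_z$-pieces of $w$.
\end{lemma}
\begin{proof}
Carry the tokens into $J$ one at a time: first those left of $J$, from right to left, and
then those right of $J$, from left to right. Moves inside $J$, needed to make room and to
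reach $w^J$, cause no correction.

Let $X$ be a piece left of $J$ on which $w$ reads $u$, and consider the journey of its token
at position $x$. The gaps of $C_z$ that it crosses depend only on $X$. Apart from the
travelling token, the current word is as follows. The pieces left of $X$ and right of $J$
are as in $w$. The piece $X$ holds $u_{<x}$, and the pieces between $X$ and $J$ are empty.
The piece $J$ holds the tokens of $w$ from just after $x$ to the end of $J$.

So, by (\ref{eq_move}), the correction for this journey is
$\theta(f(u_{<x}),u(x),f(u_{>x}))$, where $\theta$ depends only on $X$ and the $f$-images of
the pieces of $w$. The correction for all tokens of $X$ is then (\ref{eq_theta}) in
decreasing order, which $h^*(u)$ determines. The same argument applies to a piece right of
$J$, with $J$ holding all tokens before $x$ and with the product in increasing order.
\qed\end{proof}

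\subsection{Following the chain}

Put $s=6k^2+1$, and suppose first that $|A|\ge s^2|h^*|$. We show by induction on $z$ that
$P_z$ is $(h^*,D_z)$-simple. This is clear for $z=0$.

For $z\ge1$ put $E=D_{z-1}\cup D_z$. The function $P_z=P_{z-1}\cdot(P_{z-1}^{-1}P_z)$ is
$(h^*,E)$-simple. There are at most $s$ $E$-pieces, so one of them, $J'$, has at least
$s|h^*|$ points. Let $J$ be the $D_z$-piece containing $J'$.

Let $v,w$ have the same $h^*$-images on all $D_z$-pieces. Shorten both in every $E$-piece.
This preserves those images and the values of $P_z$, and leaves at most $|J'|$ tokens.
Choose $v^J$ and $w^J$ with all their tokens in $J'$. They have the same $h^*$-image, so
$P_z(v^J)=P_z(w^J)$ by $(h^*,E)$-simplicity. Lemma~\ref{lem_transport} now gives
$P_z(v)=P_z(w)$, which completes the induction.

If $|A|<s^2|h^*|$, we can take every point as a piece. In both cases $P_T$ is
$(h^*,s^2|h^*|)$-simple. Lemma~\ref{lem_tight} provides an admissible $h_k$, independent of
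the chain, for which $P_T$ is $(h_k,\cut(P_T))$-simple and hence $(h_k,C_T)$-simple.
\qed

\section{Proof of Theorem~\ref{thm_examples}}\label{sec_examples}

A sentence uses finitely many predicates, and polynomiality passes from $\LM$ to $\LS$. So
Theorem~\ref{thm_examples} follows from Theorem~\ref{thm_main}, Lemma~\ref{lem_fin}, and
repeated use of Lemma~\ref{lem_plus}.

\subsection{Finite-degree predicates}

As in \cite{CP}, we use the fact that finite-degree predicates cannot link distant
positions.

\begin{lemma}\label{lem_fin}
If $\cR\subseteq\Fin\cup\Mon$ is finite, then $\LM[<,\cR]$ is polynomial on some infinite
set.
\end{lemma}
\begin{proof}
Divide $\Nat$ into nonempty finite intervals $Z_0<Z_1<\cdots$, the \emph{zones}, such that
every tuple of a predicate in $\cR\cap\Fin$ lies within two adjacent zones. Let $\zeta(x)$
be the index of the zone of $x$, and put $I=\{\min Z_i\mid i\in\Nat\}$.

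A condition on a word and a nonempty tuple $\vec b$ is \emph{local} of radius $r$ if it has
two properties. It is false unless the zones of $\vec b$ are pairwise within distance $r$.
For given $N$ and $\vec b$, it depends only on the letters within $r$ zones of $\vec b$. A
\emph{global} condition is a monadic second-order formula over $<$, with free variables
$\zeta(\vec b)$, evaluated on the sequence of zones meeting $[N]$. Here zone $i$ is coloured
by the values of finitely many unary local conditions at $\min Z_i$.

We claim that every formula is a Boolean combination of global conditions and local
conditions on subtuples. Letter predicates, equality and the predicates of $\cR$ are local.
The order is global between different zones and local within a zone.

Consider a product over $z$ of a function of such conditions on $(z,\vec y)$, the local ones
having radius $r$. For $z\in Z_i$, the global conditions and the local conditions without
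$z$ have constant values $v$. Let $\vec y_T$ be the variables within $r$ zones of $Z_i$. A
local condition involving $z$ and any other variable of $\vec y$ is false. After
substituting these values, the product over $Z_i\cap[N]$ becomes a function
$\pi_{v,T}(i,\vec y_T)$. If $T$ is empty, we add $\pi_{v,T}$ to the colouring. Otherwise
$i=\zeta(y_t)+s$ with $t\in T$ and $|s|\le r$, and for each $v,T,t,s$ the value is given by
local conditions of radius $2r$ on $\vec y_T$. Now fix the truth values of all the finitely
many local conditions on $\vec y$ that have occurred. The product over zone $i$ is then a
monadic second-order function of $i$ and $\zeta(\vec y)$. So the product over all zones is
given by global conditions. This proves the claim.

Fix $N$ and $A\subseteq I\cap[N]$. A local condition depends on boundedly many consecutive
points of $A$, so it yields $O(|A|+1)$ functions. A global condition is tested by a finite
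automaton that reads the coloured zones with $\zeta(\vec b)$ marked. Only $O(|A|)$ zones have
a colour that depends on the word, and they divide the other zones into $O(|A|+1)$
stretches. The function is determined by the zone or stretch containing each mark, together
with the transition maps of the marked stretches. This leaves polynomially many
possibilities.
\qed\end{proof}

\subsection{Addition}

The next proof follows \cite{KS} in traversing a set of boundary points in increasing
order. It is simpler because we may introduce any quantifier we like.

\begin{lemma}\label{lem_plus}
Let $\cR$ be a set of unvaried predicates such that $\LM[<,\cR]$ is polynomial on $I$. Then
$\LM[<,+,2^{\cR}]$ is polynomial on $\{2^e\mid e\in I\}$.
\end{lemma}
\begin{proof}
Let $D_m$ be the set of sums of at most $m$ terms $\pm2^e$. In a shortest such sum for
$x>0$ the exponents are distinct, and the leading term $2^f$ is not followed by $-2^{f-1}$.
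So $2^{f-1}<x<2^{f+1}$, and consequently
\begin{equation}\label{eq_D}
D_m\cap[2^e,2^{e+1})\subseteq(2^e+D_{m-1})\cup(2^{e+1}+D_{m-1}).
\end{equation}

For a word $w$ of length $N$ with all tokens at powers of two, put $\hat w(e)=w(2^e)$,
continued by $\lambda$. An \emph{exponent formula} is a formula of $\LM[<,\cR]$ on $\hat w$
with additional atoms. These are linear inequalities and congruences in the numbers $2^e$,
for variables $e$, and in external variables $\vec y$, one of which holds $N$. External
variables are never quantified. Every quantifier is restricted to $2^e\le cN$ for some
constant $c$. All linear forms below have size $O(N)$, and by the bound on $f$ an exponent
formula can quantify over the elements of $D_m$ of size $O(N)$. In the rest of this proof,
definable means definable by exponent formulas.

We claim that every formula $\phi(\vec y)$ of $\LM[<,+,2^\cR]$ is definable. For atoms this
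is clear. Consider a product of a definable function $g(z,\vec y)$. Put $g=1$ outside $[N]$.
Replace $z$ by a fixed multiple, putting $g=1$ at non-multiples, so that $z$ has coefficient
$0$ or $\pm1$ in all atoms. Now $g=1$ outside an interval $[0,cN)$. Up to negation, every
inequality containing $z$ reads $z\ge\ell(\vec y)+d$, where $\ell$ is one of finitely many
linear forms and $d$ takes values in a fixed $D_m$.

Let $\cB$ be the union of the sets $\ell(\vec y)+D_m$. It contains $0$ and $cN$. If
$\beta<\beta^+$ are consecutive in $\cB$, then $g$ has a fixed period $q$ on
$[\beta,\beta^+)$. The product over this interval is determined by
$g(\beta),\dots,g(\beta+q-1)$ and by $\beta^+-\beta$ up to a fixed threshold and modulus. It
is therefore a definable function of $\beta$.

It remains to show that ordered products of definable functions over $\cB\cap[0,cN)$ are
definable. We prove this for all finite unions $\cB$ of sets $\ell+D_m$, allowing further
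parameters in $\ell$ and in the function. If it holds for $\cB_1$ and $\cB_2$, then it holds
for their union. Indeed, multiply the value at each point of $\cB_1$ by the product over the
points of $\cB_2$ strictly between it and the next point of $\cB_1$, and treat the initial
segment separately. For a single set $\ell+D_m$ use induction on $m$, the case $m=0$ being
trivial. By (\ref{eq_D}), its points in $[\ell+2^e,\ell+2^{e+1})$ form a definable subset of
two translates of $D_{m-1}$. So the product over them is definable from $e$, and one more
quantifier multiplies over $e$. The points below $\ell$ are handled in the same way, using
the opposite monoid for the quantifier over $e$. This proves the claim.

Finally fix $N$ and $\vec b$. Congruences depend on them only through finitely many
residues. An inequality has the form $d\le\ell(\vec b)$ with $d\in D_m$. In it we can replace
$\ell(\vec b)$ by the largest element of $D_m$ not exceeding $\ell(\vec b)$, which is
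specified by at most $m$ signs and exponents. Linear inequalities and congruences among powers
of two can be checked by finite automata, so they are expressible in $\LM[<]$. Hence
$\phi_{\vec b}(w)=\psi_{\vec e}(\hat w)$, where $\psi$ comes from a finite list of formulas of
$\LM[<,\cR]$, both $\psi$ and $\vec e$ are independent of $w$, and $\hat w$ is cut off at a
sufficiently large length depending on $N$. The polynomial bound follows.
\qed\end{proof}

\section{Proof of Theorem~\ref{thm_sharp} and Proposition~\ref{prop_fo}}\label{sec_sharp}

Let $G$ be a non-abelian simple group dividing a monoid in $\cS$, and let
$\Sigma=\{a,b,\lambda\}$. By Maurer and Rhodes \cite{MR}, every function $G^s\to G$ is given by
a word in the variables and constants. We store a program over $G$, in the sense of Barrington
\cite{Bar}, in the numerical predicates. The program has many layers, and each numerical
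formula will see only finitely many of them.

An \emph{instruction} is a pair $(x,\gamma)\in\Gamma_n=[n]\times G^\Sigma$, where $n\ge1$. Its
value on $w\in\Sigma^n$ is $\gamma(w(x))$. A \emph{program} is a word over $\Gamma_n$, and its
value is the product of the values of its instructions. We identify $g\in G$ with the constant
instruction at position $0$. The structure $\mathfrak A(n,f,\Pi)$ consists of $n$ input
positions, then $f$ idle positions, then one position for each instruction of the program $\Pi$.
The predicate $R_\gamma(z,x)$ says that $z$ carries $(x,\gamma)$. Let $\cR$ be the set of these
predicates. Two nested quantifiers over $G$ compute the value of $\Pi$ on the first $n$ letters.

A relation on $\Nat$ is \emph{regular} if it is monadic second-order definable in $(\Nat,<)$.
Equivalently, it is a Boolean combination of conditions $x\le y+c$, $x\le c$ and
$x\equiv c\pmod q$; see \cite{Str}. In particular it has finite VC-dimension for every division
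of its variables. A function is regular if its graph is, with elements of fixed finite sets coded
as numbers. The lexicographic product of a regular monoid-valued function, over a finite set of
tuples given by a regular relation, is a regular function of the parameters.

A family of programs, depending on $n$ and further parameters, is \emph{regular} if its
instructions can be indexed in lexicographic order by tuples of a fixed length, such that
``this tuple is an index and carries this instruction'' is regular. Regular families are closed
under concatenation, substitution, and concatenation over all $x$ in an interval.

\subsection{Filters}

A \emph{filter} for $C\subseteq\Sigma^*$ is a regular family of nonempty programs $\sigma(\xi)$,
$\xi\in\Gamma_n$, such that $\sigma(\xi)$ has the value of $\xi$ on inputs in $C$ and the value
$1$ on all others. We extend $\sigma$ to a morphism on programs.

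Given a morphism $\mu:\Gamma_n^*\to M$, the \emph{colour} of $x\in[n]$ is
$(\mu(x,\gamma))_\gamma$. We call $\mu$ \emph{$q$-tame} if $[n]$ divides into at most $q$ intervals
on each of which the colours have period $q$. A language or a function on words \emph{has
exponent $t$} if it is invariant under inserting factors $y^t$.

\begin{lemma}\label{lem_filter}
Let $M$ be a finite monoid, let $q,\ell_0\ge1$, and let $C'$ be a nonempty language with neutral
letter $\lambda$ and finite exponent. There is a language $C$ with neutral letter $\lambda$ and
finite exponent that meets $C'$ and has no word with at most $\ell_0$ tokens. Moreover $C$ has a
filter $\sigma$ such that, for all $n$ and all $q$-tame $\mu:\Gamma_n^*\to M$, the element
$\mu(\sigma(\xi))$ is an idempotent independent of $\xi$.
\end{lemma}
\begin{proof}
Put $e=|G|\cdot|M|!$ and fix $g\in G\setminus\{1\}$. Let $\binom wu$ be the number of occurrences
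of $u$ as a scattered subword of $w$. For $u\in\{a,b\}^+$ and an interval $J\subseteq[n]$ we define
a regular program $A_u(J)$ with value $g^{\binom{w|_J}{u}}$. Write $u=u'cu''$ with $c$ a middle
letter, and put
$$A_u(J)=\prod_{x\in J}T_c\big(A_{u'}(J_{<x}),A_{u''}(J_{>x});x\big).$$
Here $T_c(X,Y;x)$ is a fixed word in $X$, $Y$ and instructions at $x$. It maps $g^i,g^j$ to
$g^{ij}$ if $w(x)=c$, and to $1$ otherwise. For an empty $u'$ or $u''$ we use the constant
instruction $g$ at $x$.

Let $\nu$ be a morphism from $\Gamma_n^*$ to a group whose order divides $e$. If $|u|<2^D$, then
$\nu(A_u(J))$ has exponent $e^D$ as a function of the colour word of $J$. Indeed, insert $y^{e^D}$
into the colour word. By induction on $D$, the factors at the old positions do not change, and the
factors at the new positions form an $e$-th power.

A $q$-tame colour word is a product of $q$ words $y^iy'$ with $|y'|<|y|=q$, and each $i$ may be
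reduced modulo $e^D$. So the $q$-tame morphisms $\nu$ into groups contained in $M$, over all $n$,
fall into $O(e^{qD})$ classes on which all $\nu(A_u([n]))$ with $|u|<2^D$ are constant. For a set
$U$ of such words let $A_U=\prod_{u\in U}A_u([n])$. The number of different maps
$\nu\mapsto\nu(A_U)$ is at most doubly exponential in $D$.

Let $C'$ have exponent $t$ and contain $u_0\in\{a,b\}^*$. It contains all $u_0y^t$ with
$y\in\{a,b\}^{\lfloor 2^{D-1}/t\rfloor}$. For large $D$ these words have a common length strictly
between $\ell_0$ and $2^D$, and the number of sets of them is triply exponential in $D$. So two such
sets $U\ne U'$ give the same map. The program $E=A_UA_{U'}^{e-1}$ has $\nu(E)=1$ for all the tame
$\nu$ above. Its value on $w$ is $g$ raised to
$$\sum_{u\in U}\binom wu-\sum_{u\in U'}\binom wu .$$
Let $C$ be the set of words on which this value is not $1$. It has neutral letter $\lambda$ and
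exponent $e^D$, contains the symmetric difference of $U$ and $U'$, and has no word with at most
$\ell_0$ tokens.

Words in a variable $X$ and instructions at $x$ give all functions of $(w(x),X)$, that is, the whole
group $G^{\Sigma\times G}$. Normal subgroups of a power of $G$ are subproducts. So the normal closure
of $X$ consists of all functions that are $1$ when $X=1$. Hence some product of words $WXW^{e-1}$ has
value $\gamma(w(x))$ for $X\ne1$ and value $1$ for $X=1$. Substitute $E$ for $X$ and call the result
$\sigma'(x,\gamma)$. It has the values required of a filter for $C$, and $\nu(\sigma'(\xi))=1$ for
all the tame $\nu$ above.

Finally let $K$ be the $e$-th power of the concatenation of all programs of length at most $|M|$. Its
value is always $1$. The idempotent $\epsilon=\mu(K)$ has every element of the monoid
$\mu(\Gamma_n^*)$ as a factor. It therefore lies in the minimal ideal, and
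$\epsilon\,\mu(\Gamma_n^*)\,\epsilon$ is a group. If $\mu$ is $q$-tame, so is the morphism
$\nu(\xi)=\mu(K\xi K)$ into this group. Obtain $\sigma(\xi)$ from $\sigma'(\xi)$ by replacing every
instruction $\xi'$ with $K\xi'K$ and prefixing $K$. Then $\mu(\sigma(\xi))=\epsilon$.
\qed\end{proof}

\subsection{Constructing the predicates}

List the numerical formulas of $\LM[<,\cR]$ as $\psi_1,\psi_2,\dots$, each after its subformulas.
List the regular languages over $\Sigma$ as $L_0,L_1,\dots$. We will choose constants
$g_0,g_1,\ldots\in G$ and filters $\sigma_1,\sigma_2,\dots$ for languages $C_1,C_2,\dots$. Then
$\tau_j=\sigma_1\circ\dots\circ\sigma_j$ is a filter for $C_{\le j}=C_1\cap\dots\cap C_j$. Here
$\tau_0$ is the identity and $C_{\le0}=\Sigma^*$.

A structure \emph{of level $j$} is one of the form
$$\mathfrak A\big(n,\ f,\ \tau_0(g_0)\cdots\tau_{j-1}(g_{j-1})\,\tau_j(V)\big),$$
where $V=V_1\cdots V_s$ is any program. For $1\le i\le s$, the positions of $\tau_j(V_i)$ form
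\emph{block} $i$, which has \emph{label} $V_i$. All earlier positions form block $0$. The
\emph{offset} of a position is its index tuple within its block. A structure of level $j+1$ given by
$V$ is also of level $j$, given by $g_j\sigma_{j+1}(V)$.

The \emph{anchors} of a tuple $\vec y$ are $0$, $s+1$ and the block numbers of $\vec y$. Its
\emph{$t$-data} consist of
\begin{itemize}
\item $n$, $f$ and the offsets of $\vec y$,
\item the order of the anchors, and those of their distances that are at most $t$,
\item the labels of the blocks within distance $t$ of each anchor.
\end{itemize}
A formula is \emph{settled at level $j$} if, for some $t$, one regular function of the $t$-data gives
its truth value in all structures of level $j$.

Atoms are settled at level $0$, and Boolean operations preserve being settled. The programs
$\sigma_{j+1}(\xi)$ are regular and nonempty, so the $t$-data at level $j$ are a regular function of
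the $t$-data at level $j+1$. Hence a formula that is settled stays settled at all higher levels.

Suppose we have $\sigma_1,\dots,\sigma_j$ and $g_0,\dots,g_{j-1}$, such that $\psi_1,\dots,\psi_j$ are
settled at level $j$ and $C_{\le j}$ contains a word $u_j$. Choose $g_j$ so that
\begin{equation}\label{eq_diag}
g_0\cdots g_j=1\iff u_j\notin L_j .
\end{equation}
We obtain $C_{j+1}$ from Lemma~\ref{lem_filter} with $C'=C_{\le j}$ and $\ell_0=\max(j+1,|u_j|)$. If
$\psi_{j+1}$ does not begin with a quantifier, it is already settled, and any $M$, $q$ and resulting
filter will do.

Otherwise $\psi_{j+1}$ multiplies an $M$-valued function $\chi(z,\vec y)$ that is settled at level $j$,
say with parameter $t$. Consider a block $i$ at distance more than $t$ from the anchors of $\vec y$,
lying between the $p$-th pair of consecutive anchors. The product of $\chi$ over this block is a regular
function of $p$, the $t$-data of $\vec y$, and the labels $V_{i-t},\dots,V_{i+t}$. Put
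$\pi(\xi)=1^t\xi1^t$, where $1$ is the constant instruction. Consider $2t+1$ such blocks with labels
$\pi(\xi)$, preceded and followed by labels $1^t$. The product over them is a regular function
$\mu_p(\xi)$ of $\xi$ and the $t$-data. With the other arguments fixed, a regular function with finite
range is periodic on each of boundedly many intervals. So all the morphisms $\mu_p$ are $q$-tame for one
$q$. Take $\sigma$ from Lemma~\ref{lem_filter} for this $M$ and $q$, and put
$\sigma_{j+1}=\pi\circ\sigma$.

Now consider a structure of level $j+1$. A block with label $\xi$, at distance at least $2$ from all
anchors, contributes $\mu_p(\sigma(\xi))$ to the product. This is an idempotent independent of $\xi$. So
each maximal run of such blocks contributes $\mu_p(\sigma(1))$, a regular function of the data. Only
boundedly many other blocks remain. Since $\chi$ is settled at level $j+1$, each of them contributes a
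regular function of the $t'$-data of $\vec y$, for a suitable $t'$. Thus $\psi_{j+1}$ is settled at level
$j+1$.

\begin{proof}[of Theorem~\ref{thm_sharp}]
Let $\Pi_n=\tau_0(g_0)\cdots\tau_{n-1}(g_{n-1})$, as a program over $\Gamma_n$. For length $N$ take the
largest $n$ with $n+|\Pi_n|\le N$, and interpret $\cR$ by the structure $\mathfrak A(n,f,\Pi_n)$ of size
$N$. If there is no such $n$, the predicates are empty. Note that $n\to\infty$ as $N\to\infty$.

This structure is of level $j$ for all $j\le n$. So, for all but finitely many $N$, the formula
$\psi_j(\vec x,\vec y)$ is a fixed regular relation between a tuple of numbers attached to $\vec x$ and
one attached to $\vec y$. These tuples consist of $n$, $f$, the anchors, the offsets and the nearby labels.
Hence the VC-dimension of $\psi_j$ is bounded, and $\LM[<,\cR]$ is dependent.

Let $j(w)$ be the largest $j$ with $w\in C_{\le j}$. For $w\in\Sigma^n$ we have $j(w)<n$, since $C_n$ has
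no word with at most $n$ tokens. So $\Pi_n$ has value $g_0\cdots g_{j(w)}$ on $w$. The sentence stating
that this value is $1$ eventually defines
$$L=\{w\mid g_0\cdots g_{j(w)}=1\},$$
and $\lambda$ is neutral for $L$. Since $j(u_j)=j$, (\ref{eq_diag}) gives $L\ne L_j$ for every $j$. So $L$
is not regular.
\qed\end{proof}

\begin{proof}[of Proposition~\ref{prop_fo}]
For length $N$ take the largest $n$ with $n+n^3(pn+1)\le N$. After the first $n$ positions, place one run
of positions for each $\vec x\in[n]^3$, in lexicographic order. The run has length $pn+1$ if bit number
$2^{x_1}3^{x_2}$ of $x_3$ is set, and length $pn$ otherwise. The remaining $f$ positions are idle. Let
$R(z,\vec x)$ say that $z$ lies in the run of $\vec x$.

Counting modulo $p$ reads these bits. For fixed $w$ and large $N$, the variable $x_3$ thus ranges over codes
of all binary relations on the positions of $w$. Asserting a bijection between the $a$'s and the $b$'s
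eventually defines a non-regular language with neutral letter $\lambda$.

Fix a numerical first-order formula, and let $n$ be large. By the Ehrenfeucht--Fra\"iss\'e game on linear
orders, played in each run separately, the formula sees inside a run only the order of the free variables and
their distances from each other and from the ends, up to a fixed threshold. So its truth value can be computed
from a tuple with the same such data in the structure where all runs have equal length. There it is a regular
relation. In the actual structure it is therefore a regular relation in $n$, $f$, the offsets of the input and
idle positions, and, for each position in a run, its triple and its distances to both ends. Hence its
VC-dimension is bounded.
\qed\end{proof}

\section{Discussion}

The Crane Beach property for monoid quantifiers follows from a counting bound on one infinite set of
positions. For solvable monoids, the bound given by the Sauer--Shelah lemma is enough. For non-solvable
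monoids we need an exponent that is uniform in the number of non-neutral letters, and Theorem~\ref{thm_sharp}
shows that this uniformity cannot simply be dropped. So solvable and non-solvable quantifiers, which behave
alike over addition, already differ among logics without the independence property.

Two questions remain open. First, the examples of Section~\ref{sec_sharp} use padding and predicates that
depend on the length. They show that Theorem~\ref{thm_main} is sharp as stated, but they do not refute the
unpadded equality (\ref{eq_cb}). Can (\ref{eq_cb}) fail for a dependent logic? Second, we have not verified
our hypotheses for addition together with the full function $x\mapsto2^x$, so we do not recover the result of
\cite{BST}. Is $\LM[<,+,2^x]$ polynomial on some infinite set?

\end{document}
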